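\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Mol}{Mol}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
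\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Compact decompositions by perturbation of the metric]{Compact decompositions and extreme points in Lipschitz-free spaces by perturbation of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aliaga, Perneck\'a and Smith that each element of the Lipschitz-free space over a complete metric space is a convex series of compactly supported elements. The same argument yields the full description of the extreme points of the unit ball, without assuming any special case. It uses neither Choquet theory nor compactifications. The key observation is that series of molecules which are almost optimal for small concave perturbations of the metric form a tight sequence of measures.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

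The subject of this note is the geometry of the unit ball of $\FF(M)$, the Lipschitz-free space over a complete metric space $M$; see Section \ref{sec:free} for definitions. Each $m\in\FF(M)$ is a series of molecules whose coefficients add up to little more than $\norm{m}$, but in general the value $\norm{m}$ cannot be reached \cite[Theorem 4.1]{APS1}. Isometric questions call for exact decompositions. Aliaga, Perneck\'a and Smith \cite{APS3} found one that always exists: $m$ is a sum of compactly supported elements whose norms add up to $\norm{m}$. They deduced that all extreme points of $B_{\FF(M)}$ are molecules, which settled a problem originating in the work of Weaver \cite{Weaver95}.

Their proof, the only one we know of, has three stages. The first and longest is Smith's Choquet theory \cite{Smith}, which builds on \cite{APS1,APS2}. It studies a quasi-order on the measures on the Stone--\v{C}ech compactification of the set of pairs of distinct points of $M$. Its final result gives a representing measure of least norm that is concentrated on points with coordinates in $M$. The second stage shows that suitable restrictions of this measure still represent elements of $\FF(M)$, rather than just of its bidual. The third, needed for extreme points, invokes the compact case \cite{Aliaga} and the description of extreme molecules \cite{AP}.

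Here we work with series of molecules instead. We choose them almost optimal for the metrics $d+\frac1n\rho$, where $\rho$ is an explicit concave function of $d$, and show that they are tight when viewed as measures on $M\times M$ (Lemma \ref{lm:selection} and Proposition \ref{pr:tight}). The reason is simply that the norm of a finitely supported element depends only on finitely many distances. This argument is our main contribution, and it replaces the whole first stage. Tightness then lets us take limits in norm, so the bidual never appears. The resulting Proposition \ref{pr:operator} gives both the decomposition (Theorem \ref{th:decomposition}) and the description of the extreme points (Theorem \ref{th:extreme}), including the results quoted in the third stage. Beyond basic facts on $\FF(M)$, the only tools are the classical compactness theorems of Mazur and Prokhorov. Section \ref{sec:integrals} recovers two further results from \cite{Smith} and \cite{APS3}.

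Several ideas come from earlier work. Comparing representations by means of costs that obey the triangle inequality is the basis of Smith's quasi-order. One such cost, a concave function of $d$, is minimised for a different purpose in the proof of \cite[Theorem 5.4]{APS3}. Selecting minimisers through a vanishing perturbation of the cost is a familiar method in optimal transport; see \cite{AKP}, or \cite{Kanoria} for concave perturbations. Other borrowings are pointed out where they occur.

\subsection{Lipschitz-free spaces}\label{sec:free}

Throughout, $(M,d)$ is a complete metric space with at least two points and a base point $0$. We give $M^2=M\times M$ the maximum metric, and write $\wt{M}=\{(x,y)\in M^2:x\neq y\}$, $[A]_r=\{x\in M:d(x,A)\leq r\}$ and $t^+=\max\{t,0\}$. Let $\Lip_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. Then $\FF(M)$ is the closed span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, $x\in M$. The set $\Mol(M)$ of \emph{molecules} consists of the unit vectors
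\[
m_{xy}=\frac{\delta(x)-\delta(y)}{d(x,y)},\qquad (x,y)\in\wt{M}.
\]

The following standard facts can be found in \cite{Weaver2}. For each Lipschitz map $\varphi$ from $M$ to a Banach space with $\varphi(0)=0$, there is a bounded operator on $\FF(M)$ sending each $\delta(x)$ to $\varphi(x)$. We have $\FF(M)^*=\Lip_0(M)$, and bounded, pointwise convergent sequences in $\Lip_0(M)$ converge weak$^*$. As molecules are norming, $B_{\FF(M)}=\overline{\conv}\,\Mol(M)$. If $0\in A\subset M$ then, by McShane's extension theorem, $\FF(A)$ is canonically isometric to the closed span of $\delta(A)$ in $\FF(M)$. For closed $A\ni0$ we also have
\begin{equation}\label{eq:intersection}
\bigcap_{r>0}\FF([A]_r)=\FF(A).
\end{equation}
Indeed, let $u$ lie in the intersection and let $f\in B_{\Lip_0(M)}$ vanish on $A$. The $1$-Lipschitz function $(f-r)^+-(-f-r)^+$ vanishes on $[A]_r$, so it annihilates $u$. Letting $r\to0$ gives $\pair{f,u}=0$, and the Hahn--Banach theorem shows that $u\in\FF(A)$.

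The \emph{support} $\supp(m)$ is the least closed set $S$ with $m\in\FF(S\cup\{0\})$. It exists by \cite{AP,APPP}; we need this only to phrase Theorem \ref{th:decomposition} in its original form.

\subsection{Discrete representations}

By a \emph{representation} of $m\in\FF(M)$ we mean a finite positive measure $\mu=\sum_ia_i\delta_{(x_i,y_i)}$ on $M^2$, carried by countably many points of $\wt{M}$, such that
\[
m=\int m_{xy}\dd\mu(x,y)=\sum_ia_im_{x_iy_i}.
\]
Since $B_{\FF(M)}=\overline{\conv}\,\Mol(M)$, successive approximation shows that $\norm{m}$ is the infimum of the masses $\norm{\mu}=\sum_ia_i$ of the representations of $m$. A sequence $(\mu_n)$ of representations of $m$ is \emph{minimising} if $\norm{\mu_n}\to\norm{m}$.

The \emph{cost} of $\mu$ with respect to a pseudometric $\sigma\leq Cd$ on $M$ is
\[
c_\sigma(\mu)=\int\frac{\sigma}{d}\dd\mu .
\]
If $e$ is a metric with $d\leq e\leq Cd$, then $\FF(M,e)$ is the vector space $\FF(M)$ with a norm satisfying $\norm{\cdot}\leq\norm{\cdot}_e\leq C\norm{\cdot}$. The molecules of $(M,e)$ are positive multiples of those of $(M,d)$, and the above formula for the norm becomes
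\begin{equation}\label{eq:cost}
\norm{m}_e=\inf\{c_e(\mu):\mu\text{ is a representation of }m\}.
\end{equation}

A bounded sequence $(\mu_n)$ of positive Borel measures on $M^2$ is \emph{tight} if, for each $\ep>0$, there is a compact $K\subset M$ with $\mu_n(M^2\setminus K^2)\leq\ep$ for all $n$. By Prokhorov's theorem \cite[Theorem 5.1]{Billingsley}, such a sequence has a subsequence that converges \emph{narrowly}, that is, against all bounded continuous functions, to a finite positive Radon measure.

\section{The compact decomposition theorem}

This section is devoted to the main result of \cite{APS3}.

\begin{theorem}[Aliaga, Perneck\'a, Smith; {\cite[Theorem 2.1]{APS3}}]\label{th:decomposition}
Each $m\in\FF(M)$ can be written as
\[
m=\sum_{n=1}^\infty m_n\qquad\text{with}\qquad\norm{m}=\sum_{n=1}^\infty\norm{m_n},
\]
where $m_n\in\FF(M)$ and $\supp(m_n)$ is a compact subset of $\supp(m)$ for all $n$.
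\end{theorem}

We first look for a tight minimising sequence. Some choice is necessary, as an example in \cite[Section 1.3]{Smith} shows. If $p$ and $q$ have midpoints $z_n$ with no convergent subsequence, then the measures $\frac12(\delta_{(p,z_n)}+\delta_{(z_n,q)})$ form a minimising sequence for $m_{pq}$ that is not tight. A concave cost penalises the needless stop at $z_n$. The next lemma chooses representations whose cost can hardly be lowered by shortening distances, as long as the distances within a certain finite set are kept.

\begin{lemma}\label{lm:selection}
Let $m\in\FF(M)$ and let $\rho\leq2d$ be a metric on $M$. Then $m$ has a minimising sequence $(\mu_n)$ with the following property. For each $\ep>0$ there is a finite set $F\subset M$, containing $0$, such that
\[
\limsup_{n\to\infty}\int\frac{\rho-\sigma}{d}\dd\mu_n\leq\ep
\]
for every pseudometric $\sigma\leq\rho$ on $M$ that agrees with $\rho$ on $F^2$.
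\end{lemma}

\begin{proof}
Put
\[
\lambda=\sup_{0<t\leq1}\frac{\norm{m}_{d+t\rho}-\norm{m}}{t},
\]
which is finite because $d+t\rho\leq(1+2t)d$. By \eqref{eq:cost}, there are representations $\mu_n$ of $m$ with
\[
\norm{\mu_n}+\frac1nc_\rho(\mu_n)\leq\norm{m}_{d+\rho/n}+\frac1{n^2}\leq\norm{m}+\frac\lambda n+\frac1{n^2}.
\]
As $\norm{\mu_n}\geq\norm{m}$, it follows that $\norm{\mu_n}\to\norm{m}$ and $c_\rho(\mu_n)\leq\lambda+\frac1n$.

Given $\ep>0$, let $\eta=\ep/7$. First choose $t\in(0,1]$ with $\norm{m}_{d+t\rho}\geq\norm{m}+t(\lambda-\eta)$. Then choose a finite set $F\ni0$ and $u\in\FF(F)$ with $\norm{m-u}\leq t\eta$. Let $\sigma$ be as in the statement. The metrics $d+t\sigma$ and $d+t\rho$ agree on $F^2$, so they give $u$ the same norm. Both lie between $d$ and $3d$, so they give $m-u$ norm at most $3t\eta$. Hence, by \eqref{eq:cost},
\[
\norm{\mu_n}+t\,c_\sigma(\mu_n)\geq\norm{m}_{d+t\sigma}\geq\norm{m}_{d+t\rho}-6t\eta\geq\norm{m}+t(\lambda-\ep).
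\]
Therefore $\liminf_nc_\sigma(\mu_n)\geq\lambda-\ep$, whereas $\limsup_nc_\rho(\mu_n)\leq\lambda$.
\end{proof}

\begin{proposition}\label{pr:tight}
Every $m\in\FF(M)$ has a tight minimising sequence.
\end{proposition}

\begin{proof}
Let $(\mu_n)$ be given by Lemma \ref{lm:selection} for the metric
\[
\rho=d+\sum_{k=1}^\infty2^{-k}d_k,\qquad\text{where } d_k=\min\{d,1/k\}.
\]
We claim that for all $\ep>0$ and $k\in\NN$ there is a finite set $F\subset M$ such that
\begin{equation}\label{eq:claim}
\limsup_{n\to\infty}\mu_n\big(M^2\setminus[F]_{1/k}^2\big)\leq3\ep .
\end{equation}
We prove this by using the lemma twice, lowering one summand of $\rho$ each time.

First we discard long pairs. Let $F_0$ be the finite set that the lemma associates with $\ep$, and put $R=1+\diam F_0$. Define $\sigma$ by replacing the summand $d$ of $\rho$ with $\min\{d,R\}$. Then $\sigma\leq\rho$, with equality on $F_0^2$, and $(\rho-\sigma)/d\geq\frac12$ wherever $d>2R$. Thus
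\begin{equation}\label{eq:long}
\limsup_{n\to\infty}\mu_n(\{d>2R\})\leq2\ep .
\end{equation}

Next, put $\gamma=2^{-k}/(4kR)$ and let $F$ be the finite set associated with $\gamma\ep$. Define
\[
a(x)=\tfrac12\big(\tfrac1k-d(x,F)\big)^+\qquad\text{and}\qquad\tau(x,y)=\min\{d(x,y),\,a(x)+a(y)\}.
\]
The function $a$ is $\frac12$-Lipschitz and takes values in $[0,\frac1{2k}]$. The inequalities $a\geq0$ and $a(x)\leq d(x,z)+a(z)$ show that $\tau$ is a pseudometric. Clearly $\tau\leq d_k$, with equality on $F^2$. Moreover, if $x\notin[F]_{1/k}$ then $a(x)=0$, so $\tau(x,y)\leq a(y)\leq\frac12d_k(x,y)$ for all $y$. Now define $\sigma$ by replacing $d_k$ with $\tau$ in the formula for $\rho$. At every point of $\wt{M}\setminus[F]_{1/k}^2$ where $d\leq2R$, we have
\[
\frac{\rho-\sigma}{d}\geq\frac{2^{-k}}{2}\cdot\frac{d_k}{d}\geq\frac{2^{-k}}{2}\cdot\frac1{2kR}=\gamma .
\]
By the choice of $F$, the $\mu_n$-measure of the set of these points has upper limit at most $\ep$. Together with \eqref{eq:long}, this proves \eqref{eq:claim}.

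Each $\mu_n$ is discrete, so after adding finitely many points to $F$ we have $\mu_n(M^2\setminus[F]_{1/k}^2)\leq4\ep$ for \emph{all} $n$. Consequently, given $\ep>0$, we can find finite sets $F_k$ with $\mu_n(M^2\setminus[F_k]_{1/k}^2)\leq2^{-k}\ep$ for all $n,k\geq1$. The set $K=\bigcap_{k\geq1}[F_k]_{1/k}$ is closed and totally bounded, hence compact, and $\mu_n(M^2\setminus K^2)\leq\ep$ for all $n$.
\end{proof}

It remains to cut the representations into pieces and pass to the limit. Let $H$ be the vector space of Lipschitz functions $M^2\to\RR$ with bounded support. The next proof uses a product rule, as do \cite[Lemma 11]{Aliaga} and \cite[Lemma 2.3]{APS3}. In our setting it yields norm compactness.

\begin{lemma}\label{lm:compact}
Let $(\mu_n)$ be a tight minimising sequence for $m$, and let $h\in H$. Then the elements
\[
T_nh=\int h(x,y)\,m_{xy}\dd\mu_n(x,y),\qquad n\in\NN,
\]
form a relatively norm compact subset of $\FF(M)$.
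\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $h$, put $g(x)=h(x,x)$, and take $R$ such that $d(y,0)\leq R$ whenever $g(y)\neq0$. For such $y$ and all $x$,
\[
\norm{g(x)\delta(x)-g(y)\delta(y)}\leq|g(x)|\,d(x,y)+|g(x)-g(y)|\,d(y,0)\leq(\norm{h}_\infty+LR)\,d(x,y).
\]
So $x\mapsto g(x)\delta(x)$ is Lipschitz, and there is a bounded operator $W$ on $\FF(M)$ with $W\delta(x)=g(x)\delta(x)$. For $(x,y)\in\wt{M}$, set
\[
v(x,y)=h(x,y)m_{xy}-Wm_{xy}=\frac{h(x,y)-h(x,x)}{d(x,y)}\,\delta(x)-\frac{h(x,y)-h(y,y)}{d(x,y)}\,\delta(y).
\]
The first expression shows that $\norm{v(x,y)}\leq C:=\norm{h}_\infty+\norm{W}$ and that $T_nh=Wm+\int v\dd\mu_n$.

Given $\ep>0$, take a compact $K\ni0$ with $\mu_n(M^2\setminus K^2)\leq\ep$ for all $n$. By the second expression, $v$ maps $K^2\cap\wt{M}$ into the compact set
\[
Q=\{s\delta(x)+t\delta(y):x,y\in K,\ |s|,|t|\leq L\},
\]
which contains $0$. Hence each $T_nh$ lies within $C\ep$ of the set $Wm+(\sup_j\norm{\mu_j})\,\overline{\conv}\,Q$, which is compact by Mazur's theorem. As $\ep$ is arbitrary, $(T_nh)$ is totally bounded.
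\end{proof}

We can now spread $m$ over $M^2$ with no loss of norm. A similar operator is obtained from Smith's theory in the comments following \cite[Lemma 2.4]{APS3}.

\begin{proposition}\label{pr:operator}
Let $m\in\FF(M)$. There are a minimising sequence $(\mu_n)$ for $m$, converging narrowly to a Radon measure $\mu$ on $M^2$ of mass $\norm{m}$, and a bounded operator $T:L_1(\mu)\to\FF(M)$ with $T\one=m$, such that for every Borel set $E\subset M^2$:
\begin{enumerate}
\item[(a)] $\norm{T\one_E}=\mu(E)$;
\item[(b)] $T\one_E\in\FF(A)$ whenever $A\subset M$ is closed, $0\in A$ and $E\subset A^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{pr:tight} and Prokhorov's theorem give a tight minimising sequence $(\mu_n)$ that converges narrowly to a Radon measure $\mu$, necessarily of mass $\norm{m}$. Fix a free ultrafilter $\mathcal{U}$ on $\NN$. By Lemma \ref{lm:compact}, the norm limit $Th=\lim_{\mathcal{U}}T_nh$ exists for each $h\in H$, and it is linear in $h$. Since molecules have norm $1$ and each $\mu_n$ represents $m$,
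\begin{equation}\label{eq:bounds}
\norm{Th}\leq\int|h|\dd\mu\qquad\text{and}\qquad\norm{m-Th}\leq\int|1-h|\dd\mu .
\end{equation}
For a non-empty compact set $C\subset M^2$, the functions $h_j=(1-j\dist(\cdot,C))^+\in H$ decrease to $\one_C$. As $\mu$ is Radon, it follows that $H$ is dense in $L_1(\mu)$. So, by \eqref{eq:bounds}, $T$ extends to an operator on $L_1(\mu)$ with $\norm{T}\leq1$ and $T\one=m$. Then (a) follows from
\[
\norm{m}\leq\norm{T\one_E}+\norm{T\one_{M^2\setminus E}}\leq\mu(E)+\mu(M^2\setminus E)=\norm{m}.
\]

By inner regularity, it suffices to prove (b) for a non-empty compact set $E=C\subset A^2$. In that case $h_j$ vanishes outside $[A]_r^2$ when $j\geq1/r$. Hence all $T_nh_j$, and therefore $Th_j$, belong to $\FF([A]_r)$. Letting $j\to\infty$ gives $T\one_C\in\FF([A]_r)$ for every $r>0$, and \eqref{eq:intersection} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decomposition}]
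We may assume $m\neq0$. Apply Proposition \ref{pr:operator} in the complete space $A=\supp(m)\cup\{0\}$. As $\mu$ is Radon, there are compact sets $K_1\subset K_2\subset\dots\subset A$, containing $0$, with $\mu(A^2\setminus K_n^2)\to0$. Put $K_0=\varnothing$, $E_n=K_n^2\setminus K_{n-1}^2$ and $m_n=T\one_{E_n}$. Then
\[
\sum_nm_n=T\one=m\qquad\text{and}\qquad\sum_n\norm{m_n}=\sum_n\mu(E_n)=\norm{m}.
\]
By (b), $m_n\in\FF(K_n)$. So $\supp(m_n)$ is a closed subset of the compact set $K_n\cap\supp(m)$.
\end{proof}

\section{The extreme points of the unit ball}

Weaver showed that the extreme points of $B_{\FF(M)}$ that stay extreme in the bidual ball are molecules \cite[Corollary 3.44]{Weaver2}. Aliaga and Perneck\'a determined which molecules are extreme \cite{AP}, and these were shown to be exposed in \cite{APPP}. Aliaga proved that there are no other extreme points when closed balls in $M$ are compact \cite{Aliaga}, and that hypothesis was removed in \cite{APS3}.

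All of these statements follow directly from Proposition \ref{pr:operator}. In one direction we localise at a point of the support of a measure, as in \cite{Aliaga} and \cite[Remark 3.2]{APS3}. In the other we use a function from \cite{IKW}, which serves the same purpose in \cite{APPP}.

\begin{theorem}[Aliaga, Perneck\'a, Smith; {\cite[Theorem 3.1 and Corollary 3.3]{APS3}}]\label{th:extreme}
An element of $B_{\FF(M)}$ is an extreme point if and only if it is a molecule $m_{pq}$ such that
\begin{equation}\label{eq:strict}
d(p,z)+d(z,q)>d(p,q)\qquad\text{for all }z\in M\setminus\{p,q\}.
\end{equation}
In that case it is an exposed point.
\end{theorem}

\begin{proof}
Let $m$ be extreme, and take $\mu$ and $T$ from Proposition \ref{pr:operator}. Then $\mu$ is a Radon probability measure, so its support contains some point $(x,y)$. Put $A=\{0,x,y\}$, and let $r>0$ and $E=[A]_r^2$, so that $\mu(E)>0$. The two terms of $m=T\one_E+T\one_{M^2\setminus E}$ have norms $\mu(E)$ and $1-\mu(E)$. Extremality and (b) therefore give
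\[
m=\frac{T\one_E}{\mu(E)}\in\FF([A]_r).
\]
By \eqref{eq:intersection}, $m$ belongs to $B_{\FF(A)}$, which is the convex hull of finitely many molecules. So $m$ is a molecule $m_{pq}$. If \eqref{eq:strict} failed at some $z$, then
\[
m_{pq}=\frac{d(p,z)}{d(p,q)}\,m_{pz}+\frac{d(z,q)}{d(p,q)}\,m_{zq}
\]
would be a non-trivial convex combination. Thus \eqref{eq:strict} holds.

Conversely, assume \eqref{eq:strict}. Put $s(z)=d(z,p)+d(z,q)$ and $w(z)=d(p,q)/s(z)$. Then $w$ is continuous, $0<w\leq1$, and $w=1$ only at $p$ and $q$. Let $f(z)=w(z)d(z,q)-w(0)d(0,q)$, and note that $f(p)-f(q)=d(p,q)$. For $x,y\in M$,
\[
f(x)-f(y)=w(x)\,\frac{\big(d(x,q)-d(y,q)\big)\,d(y,p)+\big(d(y,p)-d(x,p)\big)\,d(y,q)}{s(y)},
\]
so $|f(x)-f(y)|\leq w(x)d(x,y)$. Thus $f\in B_{\Lip_0(M)}$, $\pair{f,m_{pq}}=1$ and, by symmetry,
\begin{equation}\label{eq:peak}
|\pair{f,m_{xy}}|\leq\min\{w(x),w(y)\},\qquad(x,y)\in\wt{M}.
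\end{equation}

Now let $m\in B_{\FF(M)}$ satisfy $\pair{f,m}=1$, and apply Proposition \ref{pr:operator} to $m$. Integrating \eqref{eq:peak} against $\mu_n$ and letting $n\to\infty$, we get
\[
1\leq\int\min\{w(x),w(y)\}\dd\mu(x,y).
\]
So the probability measure $\mu$ is concentrated on $\{p,q\}^2$, and (b) yields $m\in\FF(\{0,p,q\})$. Hence $m$ is a finite convex combination of molecules, at each of which $f$ must take the value $1$. By \eqref{eq:peak}, the only such molecule is $m_{pq}$. Therefore $f$ exposes $m_{pq}$, which in particular is extreme.
\end{proof}

\section{Optimal integral representations}\label{sec:integrals}

We close with two by-products. The first is the existence theorem from which \cite{APS3} starts. For $f\in\Lip_0(M)$, let $\Phi f$ be the continuous extension of $(x,y)\mapsto\pair{f,m_{xy}}$ to the Stone--\v{C}ech compactification $\beta\wt{M}$. Let $\pp:\beta\wt{M}\to\beta M\times\beta M$ be the continuous extension of the inclusion map.

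\begin{corollary}[Smith; cf.\ {\cite[Theorem 1.1]{APS3}}]
Let $m\in\FF(M)$ and $A=\supp(m)\cup\{0\}$. There is a positive Radon measure $\nu$ on $\beta\wt{M}$, of mass $\norm{m}$ and concentrated on $\pp^{-1}(A^2)$, such that $\pair{f,m}=\int\Phi f\dd\nu$ for all $f\in\Lip_0(M)$.
\end{corollary}

\begin{proof}
Assume $m\neq0$ and take a tight minimising sequence $(\mu_n)$ for $m$ in $\FF(A)$. Let $\nu$ be a weak$^*$ cluster point of it in $C(\beta\wt{M})^*$. Only the concentration needs checking. For compact $K\subset A$, the complement of $\pp^{-1}(K^2)$ is open, so its $\nu$-measure is at most $\sup_n\mu_n(A^2\setminus K^2)$. By tightness, this can be made arbitrarily small.
\end{proof}

Smith proves more, namely that every optimal measure that is minimal in his quasi-order is concentrated on this set \cite[Corollary 5.6]{Smith}. We neither need nor reprove that statement.

The second by-product concerns \emph{purely $1$-unrectifiable} spaces, those containing no bi-Lipschitz copy of a compact subset of $\RR$ of positive measure. Here, and only here, we quote a deep result. Let $\lip_0(M)$ consist of those $f\in\Lip_0(M)$ for which $\pair{f,m_{xy}}\to0$ uniformly as $d(x,y)\to0$. If $M$ is compact and purely $1$-unrectifiable, then $\FF(M)=\lip_0(M)^*$ under the natural pairing \cite[Theorem B]{AGPP}. In particular, $\lip_0(M)$ then separates the points of $\FF(M)$.

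\begin{corollary}[Aliaga, Perneck\'a, Smith; {\cite[Theorem 4.1]{APS3}}]
If $M$ is purely $1$-unrectifiable, then each $m\in\FF(M)$ is a Bochner integral $\int_{\wt{M}}m_{xy}\dd\nu(x,y)$ for some positive Radon measure $\nu$ on $\wt{M}$ of mass $\norm{m}$.
\end{corollary}

\begin{proof}
As in \cite{APS3}, Theorem \ref{th:decomposition} reduces the problem to compact $M$, because the measures obtained for the $m_n$ can be added. The compact case is \cite[Corollary 6.6]{APS2}, and can be seen as follows. Take $\mu_n\to\mu$ from Proposition \ref{pr:operator}. For $f\in\lip_0(M)$, the function $\pair{f,m_{xy}}$ extends continuously by $0$ to the diagonal of $M^2$, so
\[
\pair{f,m}=\lim_n\int\pair{f,m_{xy}}\dd\mu_n=\int_{\wt{M}}\pair{f,m_{xy}}\dd\mu .
\]
The map $(x,y)\mapsto m_{xy}$ is bounded and continuous on the separable space $\wt{M}$, hence Bochner integrable, and we conclude that $m=\int_{\wt{M}}m_{xy}\dd\mu$. Then $\norm{m}\leq\mu(\wt{M})\leq\mu(M^2)=\norm{m}$, so the restriction of $\mu$ to $\wt{M}$ is the required measure.
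\end{proof}

\end{document}
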